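# Exact Dynamical Localization Length and Scaling Function in a One-Dimensional System with Long-Range Correlated Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an initially localized wavepacket in the tight-binding chain whose potential has power spectrum $1/f^\alpha$ and is generated by Fourier filtering on $L$ sites. For $1<\alpha<2$ and every fixed disorder strength $W$, we prove that the dynamical localization length is asymptotic to a constant times $L^{\alpha-1}/W^2$, and we give the constant explicitly. We also prove that the mean square displacement converges to an explicit scaling function, which runs from ballistic motion to localization. This function is independent of $W$ but depends on $\alpha$. The same theorems cover $0\le\alpha\le1$ at weak disorder.

## 1. Introduction

In a one-dimensional chain with independent site energies, the eigenstates decay exponentially and a wavepacket stops spreading [1]. De Moura and Lyra [2] considered a $1/f^\alpha$ potential built on $L$ sites by the Fourier filtering method (FFM), and reported extended states above $\alpha_c=2$. The meaning of this transition is still discussed [3–6]. For $\alpha<1$ the perturbative Lyapunov exponent [7] gives a length proportional to $(1-\alpha)^{-1}$ [5]. For $\alpha>1$, scaling arguments and conductance data give a length proportional to $L^{\alpha-1}$ [3–5]. These results are numerical or heuristic, and they concern stationary states.

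Yamada [8] computed the mean square displacement (MSD) $m_2(t)$ numerically for $\alpha<2$ and proposed two laws. The first is $\xi\simeq e^{k\alpha}/W^2$ for the dynamical localization length (DLL), with a fitted coefficient $k$. The second is that $m_2/t^2$ is nearly a universal function of $t/\xi$.

In this paper we prove exact forms of both laws. For $1<\alpha<2$, fixed $W>0$, and a chain of $N\simeq L^b$ sites with $\alpha-1<b<1$, we show that as $L\to\infty$

$$
\xi\sim\frac{2\zeta(\alpha)K_\alpha}{(2\pi)^\alpha}\,\frac{L^{\alpha-1}}{W^2},\qquad
K_\alpha^2=\frac{128\,\zeta(3)}{\pi}\int_0^\pi q^{2\alpha}\sin^4\frac q2\,dq. \tag{1}
$$

We also obtain the whole scaling function of the MSD, and an elementary formula for the mean absolute displacement.

For weak short-range disorder at one energy, the scaling function is known from Berezinskii's diagrams [9]. Its final profile and $\zeta(3)$ width are described in [10], and its $\ln t/t$ relaxation in [11,12]. Averages over energy are treated in [13]. We do not claim that function as new. Our result is that an explicit mixture of it governs the FFM model, up to infinite time. The difficulties are that the low modes produce divergent forward-scattering phases, that the potential has no Markov property, and that the DLL takes $t\to\infty$ before any other limit.

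Section 2 defines the model. Section 3 treats the spread of the wavepacket, the DLL and the scaling function in turn. Section 4 discusses the results.

## 2. Model

The chain has an odd number $N$ of sites, is centred at $n=0$, and has Dirichlet ends. The wavepacket obeys

$$
i\partial_t\phi(n,t)=(H\phi)(n,t)=\phi(n+1,t)+\phi(n-1,t)+V_n\phi(n,t),\qquad \phi(n,0)=\delta_{n,0}.
$$

With $\langle\cdot\rangle$ the ensemble average, the moments and the DLL are

$$
m_p(t)=\sum_n|n|^p\langle|\phi(n,t)|^2\rangle,\qquad \xi^2=\lim_{T\to\infty}\frac1T\int_0^Tm_2(t)\,dt.
$$

The FFM potential of variance $W^2$ is

$$
V_n=\sum_{j=1}^{L/2}A_j\cos(q_jn+\varphi_j),\qquad q_j=\frac{2\pi j}L,\qquad A_j^2=\frac{4\epsilon}L\,q_j^{-\alpha}.
$$

The phases $\varphi_j$ are independent and uniform on $[0,2\pi]$. The normalization fixes the basic length

$$
\ell=\frac1\epsilon=\frac{2L^{\alpha-1}}{(2\pi)^\alpha W^2}\sum_{j=1}^{L/2}j^{-\alpha}.
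$$

Fix $0\le\alpha<2$ and a small $\delta>0$. All limits are taken with

$$
W\text{ bounded},\qquad \ell\to\infty,\qquad \ell^{1+\delta}\le N\le\min(\ell^{1/\delta},L^{1-\delta}). \tag{2}
$$

This includes the regime of (1). Constants $c,C>0$ are independent of $L,N,W$. An event is *overwhelming* if it fails with probability $O(N^{-p})$ for every $p$.

At energy $E=2\cos k$, define

$$
v_k=2\sin k,\qquad \lambda_k=v_k^2\,[2\min(k,\pi-k)]^\alpha,\qquad \overline f=\frac1\pi\int_0^\pi f(k)\,dk.
$$

We first record that the potential is nearly flat on the chain. For $\max(\alpha-1,0)<\beta\le1$,

$$
\sum_jA_j^2\sin^2(q_jn/2)\le C\epsilon|n|^\beta.
$$

By (2), $\epsilon N^\beta$ is bounded by a positive power of $\epsilon$ when $\beta$ is close to its lower limit. Hoeffding's inequality and a union bound then give $\vartheta=\epsilon^{c_0}$, with $0<c_0<1/3$, such that

$$
|V_n-V_0|\le\vartheta(1+|n|/N)\quad\text{for all }n\in\mathbb Z \tag{3}
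$$

is overwhelming. The same holds for the sum over any given subset of the modes.

## 3. Wavepacket dynamics and localization

### 3.1 Spread of wavepacket

We begin with the time-averaged density

$$
P_s(n)=s\epsilon\int_0^\infty e^{-s\epsilon t}|\phi(n,t)|^2dt,\qquad s>0.
$$

On $L^2(\mathbb R_+,e^{-u}du)$, write $(f,h)=\int_0^\infty fh\,e^{-u}du$ and define

$$
\mathcal H_sh=-e^u\big(e^{-u}u(u+2s)h'\big)'+(u+s)h,\qquad
g_s(u)=\int_0^\infty\frac{u'+s}{u+u'+2s}\,e^{-u'}du'.
$$

We take the Friedrichs extension of $\mathcal H_s$. Let $X_s$ be the symmetric random variable with

$$
\Pr(X_s>x)=(g_s,e^{-x\mathcal H_s}1),\qquad x\ge0. \tag{4}
$$

The proof below shows that this is a probability law.

**Theorem 1.** *The law of $n/\ell$ under $\langle P_s\rangle$ converges weakly to that of $\lambda_kX_{s\lambda_k/v_k}$, with $k$ uniform on $(0,\pi)$. The first two absolute moments also converge.*

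Fix a compact set $\mathcal K\subset(0,\pi)\setminus\{\pi/2\}$ and an integer $J$ with $\vartheta^J\le N^{-2}$. Fix $\kappa>0$ with $J\kappa<\min(k,\pi-k)$ on $\mathcal K$.

Let $U_n$ be the sum of the modes with $q_j\le\kappa$, minus its value at $0$. Let $Y_n$ be the sum of the other modes. Then $U$ and $Y$ are independent. A constant potential does not affect $|\phi|^2$, so we may replace $V$ by $U+Y$. The first lemma shows that $U$ changes only the phase of a wave.

**Lemma 1.** *Let $k\in\mathcal K$ and let $U$ satisfy (3). The solution of $\chi_{n+1}+\chi_{n-1}+U_n\chi_n=E\chi_n$ with $\chi_0=1$, $\chi_1=e^{-ik}$ satisfies, on the chain,*

$$
|\chi_n|=1+O(\vartheta),\qquad \chi_{n+1}=e^{-ik}\chi_n+O(\vartheta).
$$

*Proof.* For a solution with ratios $\chi_n/\chi_{n-1}=e^{-ik}+\nu_n$, the equation reads

$$
e^{-ik}\nu_{n+1}-e^{ik}\nu_n=-U_n(e^{-ik}+\nu_n)-\nu_n\nu_{n+1}.
$$

The symbol of the left side vanishes only at frequency $2k$ modulo $2\pi$. On sequences with frequencies in $[-J\kappa,J\kappa]$, it is therefore inverted by convolution with a rapidly decreasing kernel.

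Solve order by order in $U$. By induction, the term of order $p\le J$ has frequencies in $[-p\kappa,p\kappa]$ and size at most $C\vartheta^p(1+|n|/N)^p$. Truncation at order $J$ gives a sequence $\tilde\chi$, with $\tilde\chi_0=1$, that solves the equation on the chain with relative error $O(\vartheta^{J+1})$.

Its current is $\operatorname{Im}(\tilde\chi_n\tilde\chi_{n+1}^*)=|\tilde\chi_n|^2(\sin k+O(\vartheta))$. The current changes by a relative amount $O(\vartheta^{J+1})$ per step, so $|\tilde\chi_n|=1+O(\vartheta)$. Variation of constants in the basis $\tilde\chi,\tilde\chi^*$ now gives $\chi=\tilde\chi+O(\vartheta)$. ∎

Let $\psi$ solve the full equation at energy $E+i\eta$, where $\eta=s\epsilon/2$. Define $a_n,b_n$ by $\psi_m=a_n\chi_m+b_n\chi_m^*$ for $m=n,n+1$. Then, exactly,

$$
\binom{a_n}{b_n}=[1+(Y_n-i\eta)D_n]\binom{a_{n-1}}{b_{n-1}},\qquad
D_n=\frac1{iv_k}\begin{pmatrix}|\chi_n|^2&\chi_n^{*2}\\-\chi_n^2&-|\chi_n|^2\end{pmatrix}. \tag{5}
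$$

**Lemma 2.** *Put $x=\epsilon n/\lambda_k$ and $\tilde s=s\lambda_k/v_k$. The solution matrix of (5) converges in law, locally uniformly in $x$, to that of the Stratonovich system*

$$
da=(-\tfrac{\tilde s}2+i\mu)a\,dx+b\circ dB,\qquad
db=(\tfrac{\tilde s}2-i\mu)b\,dx+a\circ dB^*. \tag{6}
$$

*Here $\mu$ is a real constant, and $B$ is a rotation-invariant complex Brownian motion with $\langle|B(x)|^2\rangle=|x|$.*

For independent potentials, limits of this type are proved in [14]. Rough paths were applied to slowly decaying correlations in [15].

*Proof.* Since $D_n^2=0$, recursion (5) is the linear differential equation driven by the piecewise linear interpolation of $\sum(Y_n-i\eta)D_n$.

We use the following consequence of the tightness and continuity theorems for rough paths [16]. Suppose that increments and iterated integrals over intervals of length $h$ are uniformly $O(h^{1/2})$ and $O(h)$ in every $L^p$. Suppose also that they converge in finite-dimensional distributions to a Brownian motion and to its Itô iterated integral plus a deterministic linear function. Then the solutions converge to those of the Itô equation, with the linear function supplying a drift. A convergent, uniformly Lipschitz driving term may be added.

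Condition on any $U$ satisfying (3). Each of $f_n=\chi_n^2,\ |\chi_n|^2,\ \chi_n^{*2}$ obeys $f_{n+1}=e^{i\theta}f_n+O(\vartheta)$, with $\theta=-2k,\ 0,\ 2k$ respectively.

*Fluctuations.* The covariance matrix of $Y$ is a submatrix of a circulant of norm at most $C\epsilon$. Thus $Y$ is a linear image, of norm $O(\sqrt\epsilon)$, of the independent bounded vectors $(\cos\varphi_j,\sin\varphi_j)$. Burkholder's inequality, applied once and then twice, gives

$$
\Big\|\sum h_nY_n\Big\|_p\le C_p\sqrt\epsilon\,|h|_2,\qquad
\Big\|\sum h_{mn}\big(Y_mY_n-\langle Y_mY_n\rangle\big)\Big\|_p\le C_p\epsilon\,|h|_2, \tag{7}
$$

where $|h|_2$ is the Euclidean norm of the coefficients.

*Means.* Let $\mathcal C_r=\langle Y_0Y_r\rangle$. For fixed $r$, $\mathcal C_r/\epsilon\to\mathcal C_r^\infty=\pi^{-1}\int_\kappa^\pi q^{-\alpha}\cos qr\,dq$. Let $q_*$ be the lowest frequency in $Y$. Two summations by parts give, for $1\le r\le N$,

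$$
\frac{\mathcal C_r}\epsilon=\frac{\pi^{-\alpha}\sin[(\pi+\pi/L)r]-q_*^{-\alpha}\sin[(q_*-\pi/L)r]}{L\sin(\pi r/L)}+O(r^{-2}).
$$

None of $\theta\pm\pi$, $\theta\pm\kappa$ lies in $2\pi\mathbb Z$. Hence $\sum_{r=r_1}^{r_2}\mathcal C_re^{-i\theta r}=O(\epsilon/r_1)$. A further summation by parts gives $\sum_{r=r_1}^{r_2}\mathcal C_rf_{n-r}=O(\epsilon/r_1+\epsilon\vartheta\ln N)$. Consequently

$$
\tfrac12\mathcal C_0f_n+\sum_{r=1}^{r_2}\mathcal C_rf_{n-r}=\epsilon\big[\Gamma(\theta)f_n+O(1/r_2)+o(1)\big], \tag{8}
$$

where $\Gamma(\theta)=\frac12\mathcal C_0^\infty+\sum_{r\ge1}\mathcal C_r^\infty e^{-i\theta r}$. Fourier inversion gives $\Gamma(0)=0$ and $2\operatorname{Re}\Gamma(\pm2k)=v_k^2/\lambda_k$.

A product $f_nf'_n$ averages to $1$ if $\theta+\theta'=0$. It averages to $0$ otherwise, because $2k,4k\notin2\pi\mathbb Z$. So the mean iterated integrals converge to linear functions. Together with (7), equation (8) also gives the required moment bounds.

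*The limit.* One mode contributes $O(\sqrt{\ell/L})=o(1)$ to a sum $\sum f_nY_n$ over $O(\ell)$ sites. Lindeberg's theorem, with covariances from (8), shows that $\sum Y_nD_n$ tends to the off-diagonal matrix with entries $B,B^*$.

For the centred iterated integrals, divide the interval into $p$ blocks. By (7), pairs within one block contribute $O(p^{-1/2})$ in total. The other pairs converge to Riemann sums for the Itô integral. Letting $p\to\infty$ identifies the limit.

By (8) the resulting Itô drift is $\operatorname{diag}(\frac12+i\mu,\frac12-i\mu)$. Its real part is the Stratonovich correction. Finally, $-i\eta\sum D_n$ is uniformly Lipschitz and tends to $\operatorname{diag}(-1,1)\tilde sx/2$. ∎

*Proof of Theorem 1.* With $G_n=(H-E-i\eta)^{-1}(n,0)$, Parseval's identity gives

$$
P_s(n)=\frac\eta\pi\int|G_n|^2dE.
$$

For the solution satisfying the right boundary condition, the flux is

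$$
j_n:=|a_n|^2-|b_n|^2=\frac{2\eta}{v_k}\sum_{m>n}|\psi_m|^2.
$$

Thus $r_+=b_0/a_0$ lies in the unit disc. So does $r_-=a_0/b_0$ for the solution satisfying the left boundary condition. Matching the two at the source gives $a_0=(i/v_k)(1+r_-)/(1-r_+r_-)$ on the right. Hence, for $n\ge0$,

$$
\eta v_k\sum_{m>n}|G_m|^2=\frac{|1+r_-|^2(1-|r_+|^2)}{2|1-r_+r_-|^2}\,\frac{j_n}{j_0}. \tag{9}
$$

Any joint limit point of $r_+$ and the solution matrix gives a solution of (6) with $j\ge0$ on $[0,\infty)$. Since $j'=-\tilde s(|a|^2+|b|^2)$, this solution is square integrable and has $j>0$. It is unique up to a factor, because the flow has determinant one.

Therefore $r_\pm$ converge jointly with the flow. Their limits are independent, since they depend on $B$ on opposite half-lines. Rotating $B$ on either half-line shows that their phases are uniform and independent of all the moduli.

The ratio $r(x)=b(x)/a(x)$ of the square-integrable solution is stationary and depends only on the increments of $B$ beyond $x$. Read backwards, it satisfies

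$$
dr=-(\tilde s-2i\mu)r\,dx+dB^*-r^2\circ dB.
$$

By Itô's formula, $w=(1+|r|^2)/(1-|r|^2)$ is a diffusion with generator

$$
(w^2-1)\partial_w^2+[2w-\tilde s(w^2-1)]\partial_w.
$$

Both endpoints are inaccessible. The diffusion is reversible, with unique invariant density $\tilde se^{-\tilde s(w-1)}$ (compare [17]). It therefore has the same law when read forwards.

Averaging over the phases turns the prefactor in (9) into $w_-/(w_++w_-)$. Moreover, $j(x)/j(0)=\exp(-\tilde s\int_0^xw)$. Put $u=\tilde s(w-1)$. The Feynman–Kac formula shows that the limit of (9) has mean (4), with $\tilde s$ in place of $s$. This mean is $1/2$ at $x=0$ and decreases continuously to $0$. The left half-line follows by reflection.

Now use $|dE|=v_k\,dk$, apply Fatou's lemma, and let $\mathcal K$ exhaust $(0,\pi)\setminus\{\pi/2\}$. The lower limit of the mass of each interval is at least its mass under the claimed law. That law has total mass one, so weak convergence follows. The ballistic bound $\sum_n n^4|\phi(n,t)|^2\le C(1+t)^4$ gives convergence of the moments. ∎

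We next compute the moments of $X_s$. Let $\Phi(y)=\int_0^\infty e^{-u}(y+u)^{-1}du$ and $\Phi_s(u)=\Phi(u+2s)$.

**Lemma 3.** *We have $\Pr(X_s>x)\le e^{-x/4}$ and*

$$
\langle|X_s|\rangle=2(\Phi_s,1),\qquad \hat M(s):=\langle X_s^2\rangle=4(\Phi_s,\mathcal H_s^{-1}1). \tag{10}
$$

*The function $\hat M$ is analytic for $|\arg s|<\pi$. Uniformly for $|\arg s|\le3\pi/4$, and for some real $c_1$,*

$$
\hat M(s)=\begin{cases}8\zeta(3)-8s\ln^2s+c_1s\ln s+O(|s|),&s\to0,\\ 2s^{-2}+O(|s|^{-3}),&s\to\infty.\end{cases} \tag{11}
$$

*Proof.* The form of $\mathcal H_s$ is $Q_0+sQ_1$, where

$$
Q_0=\int e^{-u}\big(u^2|h'|^2+u|h|^2\big)du,\qquad Q_1=\int e^{-u}\big(2u|h'|^2+|h|^2\big)du.
$$

For $h=e^{u/2}f$, Hardy's inequality gives $Q_0=\int u^2(|f'|^2+|f|^2/4)\,du\ge\|h\|^2/4$. This proves the tail bound.

For complex $s$, multiply the form by $e^{-i(\arg s)/2}$ and apply the Lax–Milgram theorem. This shows that $\mathcal H_s^{-1}$ is analytic, with norm at most $C/(1+|s|)$ in the closed sector. The functions used below lie in the form domain, as a logarithmic cutoff at $u=0$ shows.

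For a function $h$ of $y=u+2s$, direct calculation gives

$$
\mathcal H_sh=-y[(yh)''-(yh)']+s[2(yh')'-2yh'-h].
$$

Since $\Phi'=\Phi-1/y$, it follows that $\mathcal H_s\Phi_s=1-(u+s)\Phi_s=g_s$. Integrating (4) now gives (10).

Let $h_0(y)=\int_0^1\Phi(ty)\,dt$. The same identity gives $\mathcal H_sh_0=1+s\rho$, with $|\rho(y)|\le C(1+\ln_+|y|^{-1})$. In the sector $|u+2s|\ge c(u+|s|)$, so $\rho$ and $\Phi_s$ are bounded in norm. Therefore

$$
\hat M(s)=4e^{2s}\int_{2s}^\infty e^{-y}\Phi(y)h_0(y)\,dy+O(|s|).
$$

We have $h_0(y)=\int_0^\infty e^{-yt}\ln(1+1/t)\,dt$ and $e^{-y}\Phi(y)=\int_1^\infty e^{-yt}dt/t$. Hence

$$
\int_0^\infty e^{-y}\Phi h_0\,dy=\int_0^\infty\ln(1+t)\ln(1+1/t)\frac{dt}t=\int_0^1\frac{\ln p\,\ln(1-p)}{p(1-p)}\,dp=2\zeta(3).
$$

Near zero, both $\Phi$ and $h_0$ equal $-\ln y+\text{const}+O(|y\ln y|)$. Subtracting the integral from $0$ to $2s$ gives the first line of (11). The second follows from $\mathcal H_s^{-1}1=s^{-1}(1-\mathcal H_s^{-1}u)$ and $\Phi_s=(2s)^{-1}+O((1+u)|s|^{-2})$. ∎

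### 3.2 Localization length

Let $E_j,\psi_j$ be the eigenvalues and real normalized eigenvectors of $H$. The eigenvalues are simple, so

$$
\xi^2=\sum_nn^2\langle P_0(n)\rangle,\qquad P_0(n)=\sum_j\psi_j(0)^2\psi_j(n)^2.
$$

**Theorem 2.** *Under (2), $\ \xi^2/\ell^2\to8\zeta(3)\,\overline{\lambda_k^2}=K_\alpha^2$. In particular, (1) holds.*

We must exchange the limits $s\to0$ and $\ell\to\infty$. Suppose that a set of eigenvalues has spacings at least $d$, and that the remaining eigenvalues have total weight $\sum\psi_j(0)^2\le\beta$. Then

$$
\|P_s-P_0\|_1\le C\sqrt\beta+C(s\epsilon/d)^2. \tag{12}
$$

Indeed, removing the remaining components changes each density by at most $2\sqrt\beta$. A cross term $(i,j)$ carries the factor $(s\epsilon)^2/[(s\epsilon)^2+(E_i-E_j)^2]$, and Schur's test bounds their sum.

To control the tails of $P_0$, we extract independent site disorder from the random phases.

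**Lemma 4.** *On an enlarged probability space there are independent standard Gaussians $\gamma_n$, a sequence $V'$ independent of them, and $\sigma^2=c\epsilon$, with the following property. With overwhelming probability, $\tilde V=V'+\sigma\gamma$ satisfies $|V_n-\tilde V_n|\le N^{-12}$ on the chain.*

*Proof.* Let $m=\lfloor(L/N)^{1/2}\rfloor$ and fix a large integer $d$. Divide the modes into blocks of $2dm$ consecutive indices. Put the first block, and any incomplete last block, into $V'$.

In a block starting at $j_0$, set $t_j=(j-j_0)/m$ and

$$
S_p=\sum_j(A_j/A_{j_0})\,t_j^{\,p}e^{i\varphi_j},\qquad 0\le p<d.
$$

By Taylor's formula the block contributes

$$
A_{j_0}\operatorname{Re}\Big[e^{iq_{j_0}n}\sum_{p<d}\frac{(2\pi imn/L)^p}{p!}S_p\Big]
$$

plus a remainder. All the remainders together are at most $C\sqrt L\,(mN/L)^d\le N^{-12}$ when $d$ is large.

Split the block into its $m$ residue classes modulo $m$. Each class maps $2d$ phases to a contribution to $(S_p)\in\mathbb C^d$. At the point where $d$ phases are $0$ and the others are $\pi/2$, the differential consists of two weighted Vandermonde matrices and is invertible. The nodes are a unit distance apart, and the weights lie in $[1/2,1]$.

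By the inverse function theorem and compactness, the law of each contribution dominates a fixed multiple of the uniform law on a cube of fixed size. So, on the success of an independent coin of fixed probability, the contribution is uniform on that cube. Its centred $S_0$ component is then uniform on a square and independent of its other components. With overwhelming probability every block has at least $m'=\lfloor cm\rfloor$ successes. Add the first $m'$ of these centred components.

By Richter's local limit theorem [18], the density of a standardized sum of $m'$ identically distributed uniform variables is $1+o(1)$ times the Gaussian density, uniformly on $|x|\le m'^{1/7}$. Hence, on the success of a further coin of probability $1/4$, our sum is a complex Gaussian conditioned on this range in each coordinate. Except with probability $Ce^{-cm^{2/7}}$, it can be coupled to equal an unconditioned Gaussian.

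Condition on all coins and all other variables. Up to the errors above, the potential is now Gaussian. Its covariance form on a real sequence $f$ supported on the chain is at least

$$
c\epsilon\,\frac mL\sum_{\text{successful blocks}}|\hat f(q_{j_0})|^2,\qquad \hat f(q)=\sum_nf_ne^{iqn}.
$$

Divide $[0,\pi]$ into $40N$ equal intervals. With overwhelming probability each contains at least $cL/(mN)$ successful frequencies. Since $\|\hat f'\|_2\le N\|\hat f\|_2$, any choice of one point per interval satisfies $\sum|\hat f(q)|^2\ge cN|f|_2^2$. The covariance is therefore at least $c\epsilon$ times the identity, and an independent $\sigma\gamma$ splits off. For the exceptional coin outcomes, take $V'=0$ and sample $\gamma$ independently. ∎

Let $\tilde H$ have potential $\tilde V$, and measure its energies from $V'_0$. By (3), the event

$$
\mathcal G=\{|\sigma\gamma_n|\le\vartheta\text{ and }|\tilde V_n-V_0'|\le4\vartheta\text{ on the chain}\}
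$$

is overwhelming. Put $\mathcal E=\{2\cos k:|\sin2k|\ge\vartheta^{1/3}\}$, and let $\|\cdot\|_I$ be the $\ell^2$ norm on an interval $I$.

**Lemma 5.** *For the eigenvectors of $\tilde H$ and sites $n_1<n_2$,*

$$
\Big\langle1_{\mathcal G}\sum_j|\psi_j(n_1)\psi_j(n_2)|\Big\rangle\le C\sigma^{-1}e^{-c\epsilon(n_2-n_1)}. \tag{13}
$$

*If $I,I'$ have at most $2\ell$ sites each and are a distance $d\ge\ell$ apart, then*

$$
\Big\langle1_{\mathcal G}\sum_{E_j\in\mathcal E}\|\psi_j\|_I\|\psi_j\|_{I'}\Big\rangle\le C\ell\,e^{-c\epsilon d}. \tag{14}
$$

Bound (13) follows Kunz and Souillard [1] and Simon [19]. Its prefactor would cost a logarithm in $\xi$. To avoid this loss in (14), we adapt Schenker's fluctuation argument [20].

*Proof.* Condition on $V'$, relabel the sites $1,\dots,N$, and let $\varrho_n$ be the Gaussian density of $\tilde V_n$. Let $\nu$ be the law of $\tilde V$ times counting measure on the eigenvectors. Use the coordinates $E$ and $x_n=\psi(n+1)/\psi(n)$. Then $\tilde V_n=E-x_n-1/x_{n-1}$, with $x_N=1/x_0=0$.

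Expanding the Jacobian along the $E$ column gives $|\psi(1)\psi(N)|\,d\tilde V=dE\prod dx_n/|x_n|$. Thus

$$
|\psi(n_1)\psi(n_2)|\,d\nu=dE\prod_n\varrho_n(\tilde V_n)\prod_{n<n_1}dx_n\prod_{n_1\le n<n_2}\frac{dx_n}{|x_n|}\prod_{n\ge n_2}\frac{dx_n}{x_n^2}. \tag{15}
$$

*Proof of (13).* Fix $E$. Integrating the outer variables gives two probability densities, each of $L^2$ norm at most $\sigma^{-1/2}$. The middle integrations alternate two operators: the unitary $(\mathsf Jf)(x)=|x|^{-1}f(1/x)$, and Gaussian convolution $\mathsf K$ composed with a reflection that commutes with it.

Let $\Pi$ project onto frequencies of modulus at most $\pi/32$. The Hilbert–Schmidt bound gives $\|1_{[-1,1]}\Pi\|\le1/4$. Since $\mathsf J$ exchanges the inside and outside of $[-1,1]$, we get $\|\Pi\mathsf J\Pi\|\le1/2$. Hence

$$
\|\Pi^\perp h\|^2+\|\Pi^\perp\mathsf Jh\|^2\ge\tfrac12\|h\|^2.
$$

Also $\|\mathsf Kf\|^2\le\|f\|^2-c\sigma^2\|\Pi^\perp f\|^2$. Apply this twice and take $h=\mathsf Kf$ to obtain $\|\mathsf{KJK}\|^2\le(1+c\sigma^2)^{-1}$. On $\mathcal G$ we have $|E|\le3$, so integration over $E$ proves (13).

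*Proof of (14).* Let $n_1=\max I<n_2=\min I'$, and set

$$
d\tilde\nu=\|\psi\|_I\|\psi\|_{I'}\,d\nu,\qquad Z=\ln(\|\psi\|_{I'}/\|\psi\|_I).
$$

Completeness of the eigenvectors gives $\int\cosh Z\,d\tilde\nu\le2\ell$.

Choose a parity. Condition on all coordinates except the $x_n$ of that parity with $n_1\le n<n_2$. By (15) these are independent under $\tilde\nu$, with laws proportional to

$$
e^{-\Theta/2\sigma^2}\frac{dx}{|x|},\qquad \Theta=(x-p_n)^2+(x^{-1}-p_n')^2.
$$

The numbers $p_n=x_n+\sigma\gamma_n$ and $p_n'=x_n^{-1}+\sigma\gamma_{n+1}$ are fixed by the conditioning. Up to a constant, $Z$ is the sum of the variables $y=\ln|x_n|$.

Call $n$ *good* if $|p_n|,|p_n'|\le5$. For good $n$, condition also on the sign of $x_n$. Then $\partial_y^2\Theta\le C(1+\Theta)$. The mean of $\Theta$ increases with $\sigma$, so it is bounded for $\sigma\le1$. The Cramér–Rao inequality gives

$$
\operatorname{Var}y\ge2\sigma^2/\langle\partial_y^2\Theta\rangle\ge c\sigma^2.
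$$

This bound persists when the sign is averaged. Since $\langle e^y\rangle\langle e^{-y}\rangle\ge1+\operatorname{Var}y$, the conditional mean of $\cosh Z$ is at least $(1+c\sigma^2)^{\mathcal N/2}$, where $\mathcal N$ counts the good indices. Therefore

$$
\tilde\nu(\mathcal N\ge d/40)\le2\ell e^{-c\epsilon d}.
$$

It remains to show that one parity has $\mathcal N\ge d/40$ when $\mathcal G$ holds and $E\in\mathcal E$. Write $\psi(n)=R_n\sin\theta_n$ and $\psi(n+1)=R_n\sin(\theta_n+k)$. Then $\theta_{n+1}=\theta_n+k+O(\vartheta^{2/3})$. By telescoping, the averages of $e^{2i\theta_n}$ and $e^{4i\theta_n}$ over the $d$ bonds are $O(\vartheta^{1/3})$.

Thus $\sin^2\theta_n\sin^2(\theta_n+k)$ has average at least $1/8-o(1)$, and exceeds $1/16$ on at least $d/20$ bonds. On these bonds $1/4\le|x_n|\le4$, so they are good. ∎

**Lemma 6.** *For the original model and fixed large $R$,*

$$
\sum_{|n|>R\ell}n^2\langle P_0(n)\rangle\le\ell^2\big(Ce^{-cR}+o(1)\big).
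$$

*Proof.* First consider $\tilde H$, and average over a uniformly chosen starting site $n_0$, measuring displacements from $n_0$. By (13), distances above $\ell\ln^2N$ are negligible.

On $\mathcal G$, each eigenvalue lies within $4\vartheta$ of the corresponding free eigenvalue. So at most $CN\vartheta^{1/3}$ eigenvalues lie outside $\mathcal E$. At the remaining distances they contribute $O(\vartheta^{1/3}\ell^2\ln^4N)=o(\ell^2)$. For the other eigenvalues, divide the chain into intervals of length $\lceil\ell\rceil$ and sum (14). This proves the averaged bound.

Minami's estimate [21] applies to independent site energies with densities bounded by $\varrho$, over any fixed background. It states that an interval of length $h$ contains two eigenvalues with probability at most $C(\varrho Nh)^2$. Hence, except with probability $O(N^{-3})$, all gaps of $\tilde H$ exceed $2N^{-6}$ and all gaps of $H$ exceed $N^{-6}$. By (12), the infinite-time density of each operator is then within $O(N^{-4})$ of its average with $s\epsilon=N^{-8}$.

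Let $n_0$ lie in the middle half of the chain. By (13), with overwhelming probability $e^{-it\tilde H}\delta_{n_0}$ is at most $N^{-12}$ at both ends for all $t$. It therefore solves the Schrödinger equation with potential $V$, both on the chain and on $\mathbb Z$, with residual $O(N^{-12})$. By Duhamel's formula, the three averages with $s\epsilon=N^{-8}$ agree to $O(N^{-4})$.

On $\mathbb Z$ the mean density depends only on $n-n_0$. So the mean infinite-time displacement law of $\tilde H$ from any such $n_0$ is within $O(N^{-3})$ of $\langle P_0\rangle$ in $\ell^1$. Squared displacements are at most $N^2$, so the averaged bound implies the lemma. ∎

*Proof of Theorem 2.* Let $\Omega=\{|n|\le R\ell\}$. Call an energy *$D$-tame* if all its transfer matrices within $\Omega$ have norm at most $D$. Let $\mathcal J$ consist of the $D$-tame eigenvalues whose eigenvectors have at least $9/10$ of their weight in $\Omega$. We show that $\mathcal J$ is well spaced and carries nearly all the weight.

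*Spacing.* Here constants may depend on $D$ and $R$. Take distinct $E,E'\in\mathcal J$, with eigenvectors $\psi,\psi'$. Their Wronskian is at most $|E-E'|$ in modulus, and tameness gives $|(\psi(0),\psi(1))|\ge c\sqrt\epsilon$. So for some real $t$, the function $f=\psi'-t\psi$ is $O(|E-E'|\sqrt\ell)$ at sites $0$ and $1$.

Since $(H-E)f=(E'-E)\psi'$, variation of constants gives $\|f\|_\Omega\le C|E-E'|\ell$. Orthogonality, however, gives

$$
\|f\|_\Omega^2\ge1+t^2-(1+|t|)^2/10\ge4/5.
$$

Hence $|E-E'|\ge c\epsilon$.

*Weight.* Eigenvectors that fail the $9/10$ condition have total weight at most $10\sum_{n\notin\Omega}P_0(n)$. By Lemma 6 its mean is small for large $R$.

Let $\mathcal T$ be the set of real $E$ for which $E+i\epsilon$ is $D_0$-tame. By Gronwall's inequality, all real energies within $Q\epsilon$ of $\mathcal T$ are $D$-tame, for some $D=D(D_0,Q,R)$. Therefore

$$
\frac1\pi\int_{\mathcal T}\operatorname{Im}G_0(E+i\epsilon)\,dE\le\sum_{E_j\ D\text{-tame}}\psi_j(0)^2+\frac1Q.
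$$

For each $k\in\mathcal K$ the transfer matrices are tight, by Lemmas 1 and 2. By the proof of Theorem 1,

$$
v_k\operatorname{Im}G_0=\operatorname{Re}\frac{(1+r_+)(1+r_-)}{1-r_+r_-}
$$

converges in law to a variable of mean one. By Fatou's lemma, the lower limit of the mean of the integral is arbitrarily close to one when $\mathcal K$ and $D_0$ are large.

For any $\beta>0$ we can thus choose $R,D$ so that the mean weight outside $\mathcal J$ is eventually below $\beta$. Then (12) gives

$$
\lim_{s\to0}\limsup_{\ell\to\infty}\langle\|P_s-P_0\|_1\rangle=0.
$$

Apply this and Theorem 1 to the bounded function $\min(n^2/\ell^2,R^2)$. Remove the truncation by Lemma 6 and the uniform tail bound of Lemma 3. By (11),

$$
\lim\frac{\xi^2}{\ell^2}=\lim_{s\to0}\overline{\lambda_k^2\,\hat M(s\lambda_k/v_k)}=8\zeta(3)\,\overline{\lambda_k^2}.
$$

Symmetry about $k=\pi/2$ and the substitution $q=2k$ give $K_\alpha^2$. ∎

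### 3.3 Scaling of localization dynamics

Define

$$
M(\tau)=\frac1{2\pi i}\int e^{s\tau}\hat M(s)\frac{ds}s,\qquad F_\alpha(\tau)=\overline{\lambda_k^2\,M(v_k\tau/\lambda_k)}.
$$

The contour runs upwards along the rays $\arg s=\pm3\pi/4$, joined to the right of the origin by an arc of radius $1/\tau$.

**Theorem 3.** *Under (2), locally uniformly in $\tau\ge0$,*

$$
\frac{m_2(\tau\ell)}{\ell^2}\to F_\alpha(\tau),\qquad
\frac{m_1(\tau\ell)}\ell\to\frac1\pi\int_0^\pi\frac{2\lambda_kv_k\tau}{2\lambda_k+v_k\tau}\,dk.
$$

*The scaling function satisfies*

$$
F_\alpha(\tau)=\begin{cases}2\tau^2+O(\tau^3),&\tau\to0,\\ K_\alpha^2-16\,\overline{\lambda_k^3/v_k}\;\dfrac{\ln\tau}\tau+O(1/\tau),&\tau\to\infty.\end{cases} \tag{16}
$$

*Proof.* By Lemma 3 and Cauchy's theorem, $M$ is bounded and continuous, with Laplace transform $\hat M(s)/s$. Also, by (10),

$$
\langle|X_s|\rangle=2\iint\frac{e^{-u-u'}\,du\,du'}{u+u'+2s}=s\int_0^\infty e^{-s\tau}\frac{2\tau}{2+\tau}\,d\tau.
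$$

Theorem 1 therefore gives convergence of the Laplace transforms of both rescaled moments to those of the stated limits.

The commutators of $H$ with $n$ and with $|n|$ have norm at most $2$. So $\sqrt{m_2}$ and $m_1$ are $2$-Lipschitz in time. The Arzelà–Ascoli theorem and uniqueness of Laplace transforms give locally uniform convergence.

Insert (11) into the contour integral. The terms $\ln s$ and $\ln^2s$ invert to $-1/\tau$ and $2\ln\tau/\tau+O(1/\tau)$. Hence $M=\tau^2+O(\tau^3)$ at small $\tau$, and $M=8\zeta(3)-16\ln\tau/\tau+O(1/\tau)$ at large $\tau$. Averaging over $k$ gives (16). Here we use that $v_k/\lambda_k$ is bounded below, and that $v_k^3/\lambda_k$ is integrable for $\alpha<2$. ∎

Theorems 2 and 3 give the scaled MSD of [8]. For fixed $y=t/\xi>0$,

$$
\frac{m_2(t)}{t^2}\to\frac{F_\alpha(K_\alpha y)}{(K_\alpha y)^2}.
$$

This curve is independent of $W$, $L$ and $N$, but it does depend on $\alpha$. By (16), at large $y$ it equals

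$$
y^{-2}\Big[1-b_\alpha\frac{\ln y}y+O(1/y)\Big],\qquad b_\alpha=\frac{16\,\overline{\lambda_k^3/v_k}}{K_\alpha^3}.
$$

The formula for $b_\alpha$ is analytic for all $\alpha>0$, and by Laplace's method it grows like $\sqrt\alpha$ as $\alpha\to\infty$. It is therefore not constant on any interval.

## 4. Summary and discussion

We have determined the DLL and the scaling function of the FFM model for $0\le\alpha<2$ in the limit (2).

For $1<\alpha<2$, the $W^{-2}$ law observed in [8] is asymptotically exact at every fixed $W$. The observed exponential growth in $\alpha$ corresponds to the factor $L^{\alpha-1}$. The coefficient in $e^{k\alpha}$ is thus $\ln L$ to leading order and depends on the filter length. For $\alpha<1$ and $W\to0$, Theorem 2 gives

$$
\xi\sim\frac{K_\alpha}{\pi^\alpha(1-\alpha)W^2}.
$$

One-parameter scaling in $t/\xi$ becomes exact at fixed $\alpha$, while the collapse across different $\alpha$ can only be approximate. The plateau of the scaling function equals the true infinite-time value, so the time-averaged MSD gains nothing further at leading order.

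The results are asymptotic and give no rate of convergence. They do not cover $N$ comparable to $L$, or $\alpha\ge2$. The constant $K_\alpha$ stays finite as $\alpha\to2$, but at $\alpha=2$ and fixed $W$ the length $\ell$ is of order $L$ and (2) cannot hold. The ballistic critical spreading suggested in [8] is therefore not decided here.
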